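# Beyond brace products: differentials on non-spherical classes and the collapse of free loop fibrations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F\xrightarrow{i}E\to B$ be a fibration with section $s$ over a simply connected base. James's brace product of $\alpha\in\pi_mB$ and $\beta\in\pi_qF$ is defined by $i_*\{\alpha,\beta\}=[s_*\alpha,i_*\beta]$. Kallel and Sjerve [KS] proved that, in the Serre spectral sequence,
$$d^m(h\alpha\otimes h\beta)=\pm h\{\alpha,\beta\},\tag{1}$$
where $h$ is the Hurewicz map. Their main application is to the fibrations
$$\Omega^kX\to L^kX=\operatorname{Map}(S^k,X)\to X .$$

Formula (1) sees only spherical classes, so it cannot decide whether all differentials vanish. We extend it to non-spherical classes. We then decide the vanishing of all differentials for $LX=L^1X$, at every prime, whenever $X$ has evenly graded cohomology.

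Throughout, $X$ is a simply connected CW complex of finite type, and (co)homology has coefficients in $\mathbb F=\mathbb F_p$ unless stated otherwise. We say that $L^kX$ *collapses* if its Serre spectral sequence has $E_2=E_\infty$. Equivalently, $H^*L^kX\to H^*\Omega^kX$ is onto. We write $\sigma$ for the cohomology suspension.

### Previous results

* **General formulas.** Fadell–Hurewicz [FH] and Shih describe the first differentials by characteristic classes. Brown [Bn], Berikashvili and Kadeishvili (see [Ka]) encode all differentials in twisting cochains, which requires chain-level input. Beben–Seeliger [BS, Prop. 2.1] compute the differentials on $a\otimes b$ up to the page where $a$ dies in the path fibration. Generalized brace products are studied in [BBS].
* **Characteristic zero.** $LX$ collapses rationally if and only if $H^*(X;\mathbb Q)$ is free graded commutative (Vigué-Poirrier [Vi]).
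* **Characteristic $p$.** Smith [Sm] treats certain mod 2 truncated polynomial algebras with $Sq^1=0$. Kuribayashi treats Grassmann and Stiefel manifolds [K1] and gives a sufficient condition for $L^kX$ not to collapse [K2]. For closed manifolds, the results of Briggs–Gélinas [BG] restate collapse in terms of the $A_\infty$-structure of $H_*\Omega X$.
* **Euler characteristic.** Menichi [Me] proved that if $M$ is a closed connected oriented manifold other than a point and $LM$ collapses, then $p\mid\chi(M)$. He conjectured the same for simply connected finite complexes [Me, §12]. There, "a point" must be read as "$\mathbb F$-acyclic".

### New results

Give $B$ a CW structure with $B^1=*$. Let $K$ be a finite pointed complex and $\beta:K\to F$ a pointed map. Let $\eta\to B$ be the fibration whose fibre over $x$ is $\operatorname{Map}_*(K,F_x)$, where $F_x$ is pointed by $s(x)$. Let $M$ be the component of $\beta$ in $\operatorname{Map}_*(K,F)$.

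For $r\ge2$, an *$r$-frame* is a section $\phi$ of $\eta$ over $B^{r-1}$ with $\phi(*)=\beta$. Its *brace class* is the obstruction
$$\{\beta\}_\phi\in H^r(B;\pi_{r-1}M),$$
with $\pi_1$ abelianized when $r=2$. For a commutative ring $R$ and $b\in\tilde H_q(K;R)$, define
$$h_b:\pi_{r-1}M\to H_{q+r-1}(F;R),\qquad h_b(\gamma)=\mathrm{ev}_*(h\gamma\times b).$$

**Theorem A.** *Given an $r$-frame $\phi$, for every $a\in H_*(B;R)$ the class $a\otimes\beta_*b$ survives to $E^r$, and*
$$d^r(a\otimes\beta_*b)=\pm\,a\cap h_b\{\beta\}_\phi .$$
*This contains (1) and its analogue for higher-order Whitehead products.*

Put $w_d(z)=1+z^d$ for $d$ odd, and $w_d(z)=1+z^d+\dots+z^{(p-1)d}$ for $d$ even.

**Theorem B.** *Let $X$ be $k$-connected, $k\geq1$, and suppose $L^kX$ collapses. Let $x_1,\dots,x_n\in\tilde H^*X$ be homogeneous classes whose suspensions $\sigma^kx_i$ are linearly independent. Then the Poincaré series of $X$ is $\prod_i w_{|x_i|}(z)$ times a series with non-negative integer coefficients.*

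*In particular, if $X$ is finite then $p^n\mid\chi(X)$. One can take $n\ge1$ unless $X$ is $\mathbb F$-acyclic. Thus Menichi's conjecture holds, and it holds for every $k$.*

The main result is the following mod $p$ counterpart of Vigué-Poirrier's theorem.

**Theorem C.** *Suppose $H^{\mathrm{odd}}X=0$. For every prime $p$, the following are equivalent.*

1. *$LX$ collapses.*
2. *$H^*X\cong\mathbb F[x_1,x_2,\dots]/(g_1^p,g_2^p,\dots)$, where the $g_j$ are homogeneous of positive degree and the $g_j^p$ form a regular sequence. Either list may be empty, finite or infinite.*
3. *The natural map $\Omega X\to\Omega^2\Sigma X$ is injective in homology.*

When (2) first fails because a relation is not a $p$-th power, we locate the first non-zero differential.

**Theorem D.** *Suppose $H^*X=\mathbb F[x_1,x_2,\dots]/I$ is evenly graded, with a minimal set of generators. Suppose that in degrees $<m$ the ideal $I$ agrees with an ideal $J$ generated by a regular sequence of $p$-th powers of degrees $<m$. Let $\rho\in I$ have degree $m$ and not be a $p$-th power modulo $J$.*

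*Then all differentials out of $E_*^{u,v}(LX)$ with $v<m-2$ vanish. Some $\partial\rho/\partial x_a$ is non-zero in $H^*X$. If $r$ is the least degree of such a derivative, there is $\tau\in H^{m-2}\Omega X$ with*
$$d_r\tau=\sum_{|x_a|=m-r}\frac{\partial\rho}{\partial x_a}\otimes\sigma x_a\neq0 .$$

For $\rho=x^2$ and $p$ odd, this is the "multiplication by 2" of [KS] for $LS^{2n}$.

Theorem A is a short argument in the tradition of [FH]. Jacobian terms as in Theorem D occur in Kuribayashi's work; the new point is that no earlier differential exists. The substantial advances are Theorems B and C, which to my knowledge are new. Theorem C needs no formality, finiteness or degree hypothesis beyond evenness. I do not claim a classification when odd cohomology is present or when $k>1$.

## 2. Proof of Theorem A

Replace $\eta$ by its component with fibre $M$. Turn $B^{r-1}\hookrightarrow B$ into a fibration $T\to B$. Its fibre is $(r-2)$-connected. So its bottom row survives to $E^r$, where $d^r$ is, up to sign, cap product with the primary obstruction to a section. This obstruction is represented by the obstruction cocycle of the tautological section over $B^{r-1}$.

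By homotopy lifting, $\phi$ extends to a map $T\to\eta$ over $B$. By naturality, $a\otimes1$ survives to $E^r(\eta)$ and
$$d^r(a\otimes1)=\pm a\cap h\{\beta\}_\phi .$$
Evaluation $\eta\times K\to E$ is a map over $B$. Crossing with a cycle representing $b$ and then evaluating therefore gives a map of spectral sequences. Applying it proves the formula.

To recover (1), pull back along a map $P=S^{m_1}\times\dots\times S^{m_l}\to B$ with all $m_j\geq2$. Take $K=S^q$ and $r=\sum m_j$. The section and an $r$-frame together map the fat wedge of $P\times S^q$ to $E$. Composing with the attaching map of the top cell gives, by definition, a higher Whitehead product $[s\alpha_1,\dots,s\alpha_l,i\beta]$.

This composite factors as
$$S^{r+q-1}\longrightarrow (S^{r-1}\times S^q)\cup(D^r\times *)\longrightarrow E|_{D^r}\simeq F\longrightarrow E,$$
where $E|_{D^r}$ is the pullback to the top cell of $P$. Call the resulting element of $\pi_{r+q-1}F$ the higher brace product $\{\alpha_1,\dots,\alpha_l,\beta\}$. The first map sends the fundamental class to $\pm[S^{r-1}\times S^q]$. Hence the Hurewicz image of this element is the value of $\pm h_{[S^q]}\{\beta\}_\phi$ on $[P]$, and
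$$d^r([P]\otimes h\beta)=\pm h\{\alpha_1,\dots,\alpha_l,\beta\}.$$
For $l=1$ a frame is just $\beta$, and naturality gives (1). ∎

## 3. Proof of Theorem B

The derivation $D$ below is of the kind used in [K2]. Gottlieb [Go] used derivations to constrain Euler characteristics in his study of evaluation subgroups. Write $A=H^*X$.

**Lemma 1.** *Under the hypotheses of Theorem B, there are graded derivations $\partial_i$ of $A$, of degree $-|x_i|$, with $\partial_ix_j=\delta_{ij}$.*

*Proof.* For the evaluation map $S^k\times L^kX\to X$, write $\mathrm{ev}^*a=1\times a+\iota\times Da$, where $\iota$ generates $H^kS^k$. Then
$$D(ab)=Da\cdot b+(-1)^{k|a|}a\cdot Db,$$
and $Da$ restricts to $\sigma^ka$ on the fibre.

By Leray–Hirsch, $Dx_1,\dots,Dx_n$ extend to a homogeneous basis of the free right $A$-module $H^*L^kX$. Let $\partial_ia$ be the coefficient of $Dx_i$ in $Da$. The displayed identity gives $\partial_i(ab)=\partial_ia\cdot b+(-1)^{|a||x_i|}a\,\partial_ib$. ∎

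We prove the factorization for every non-negatively graded vector space $N$ of finite type with graded-commuting operators $x_i$ and operators $\partial_i$ satisfying $[\partial_i,x_j]=\delta_{ij}$. Induct on $n$.

Put $x=x_1$ and $G_j=x^jN/x^{j+1}N$. Let $e=2$ if $|x|$ is odd, and $e=p$ otherwise. Multiplication $x:G_{j-1}\to G_j$ is onto. If $|x|$ is even or $p=2$, then $\partial_1$ induces a map $G_j\to G_{j-1}$ with $\partial_1x=j$. If $|x|$ and $p$ are odd, this holds for $j=1$, and $G_j=0$ for $j\geq2$.

In all cases $G_{j-1}\cong G_j$ whenever $e\nmid j$. So the series of $N$ is $w_{|x|}(z)$ times the series of $\bigoplus_jG_{ej}$. The remaining operators act on this sum with the same relations, which completes the induction.

If $X$ is finite, the cofactor is a polynomial. Since $w_d(-1)$ is $0$ or $p$, we get $p^n\mid\chi(X)$. A non-zero class of least positive degree has non-zero $k$-fold suspension, by the Serre exact sequence. So $n\ge 1$ is possible unless $X$ is acyclic. ∎

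Menichi's conjecture also includes characteristic zero, where Lemma 1 still holds. There an even class with $\partial x=1$ is not nilpotent. For finite $X$ the bottom class is therefore odd, and the same argument gives $\chi(X)=0$.

## 4. Loop spaces with even cohomology

For a connected graded commutative algebra $A$, put $T(A)=\bigoplus_sT_s(A)=\operatorname{Tor}^A(\mathbb F,\mathbb F)$. The Eilenberg–Moore spectral sequence (EMSS)
$$E_2=T(H^*X)\Longrightarrow H^*\Omega X$$
is a natural spectral sequence of Hopf algebras [Mc, Chs. 7–8]. On $T$, "degree" means total degree, so $[a_1|\cdots|a_s]$ has degree $\sum(|a_i|-1)$. The differential $d_r$ raises degree by 1 and lowers $s$ by $r$. Hence $T_1$ and $T_2$ consist of permanent cycles. The class $[x]$ represents $\sigma x$.

In this section $\beta$ denotes the Bockstein. The next lemma is a form of Browder's implication argument [Br]; we include a proof.

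**Lemma 2.** *Let $Z$ be a connected homotopy associative H-space of finite type. Let $s\in H_{2l}Z$ be primitive, with $l>0$ and $\beta s=0$. If $v\in H^{2l}Z$ satisfies $\langle v,s\rangle=1$ and $v^p=0$, then $s^p\ne0$.*

*Proof.* We use the Pontryagin power $\mathfrak P:H^{2l}(-;\mathbb F)\to H^{2lp}(-;\mathbb Z/p^2)$ of [Th]. It is natural and reduces mod $p$ to the $p$-th power. With $j:\mathbb Z/p\hookrightarrow\mathbb Z/p^2$, it satisfies
$$\mathfrak P\Big(\sum y_\nu\Big)=\sum\mathfrak Py_\nu+j_*\frac{(\sum y_\nu)^p-\sum y_\nu^p}{p},\tag{2}$$
where the fraction denotes an integer polynomial.

*Claim.* Let $u\in H^{>0}U$ and $w\in H^{>0}V$ have total degree $2l$. Let $\tilde a,\tilde b$ be mod $p^2$ homology classes of $U,V$ whose reductions annihilate all $p$-fold products of positive-degree classes. Then $\langle\mathfrak P(u\times w),\tilde a\times\tilde b\rangle=0$.

Recall the cochain definition of $\mathfrak P$. If $\tilde y$ is an integral cochain lifting $y$, with $\delta\tilde y=py'$, then $\mathfrak Py$ is represented by
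$$\theta_0(\tilde y^{\otimes p})+p\,\theta_1(c).$$
Here $\theta_0$, the cup product, and $\theta_1$ are the first two components of Steenrod's cyclically equivariant product. The element $c$ is an integer combination of cyclic permutations of $\tilde y^{\otimes(p-1)}\otimes y'$.

On $C^*U\otimes C^*V$ one may use the components $\theta_0\otimes\theta_0$ and $\theta_0\otimes\theta_1+\theta_1\otimes\theta_0\zeta$, where $\zeta$ is the cyclic permutation, as in the proof of the Cartan formula. Thus $\mathfrak P(u\times w)$ is represented by
$$\pm\tilde u^p\otimes\tilde w^p+p\sum\pm f\otimes g.$$
In each term of the sum, one of $f,g$ is a $p$-fold cup product of mod $p$ cocycles of positive degree. On $\tilde a\otimes\tilde b$, every term therefore takes a value divisible by $p^2$. This proves the claim.

Since $\beta s=0$, we can lift $s$ to $\tilde s\in H_{2l}(Z;\mathbb Z/p^2)$. For the multiplication $\mu:Z^p\to Z$, write
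$$\mu^*v=v_1+\dots+v_p+\sum_\nu y_\nu .$$
Here $v_i$ is pulled back from the $i$-th factor, and each $y_\nu$ is a cross product with at least two factors of positive degree. Apply (2) and evaluate on $\tilde s^{\times p}$.

* Each $\mathfrak Pv_i$ gives zero, because it comes from a single factor.
* Each $\mathfrak Py_\nu$ gives zero, by the claim with $U=Z$ and $V=Z^{p-1}$. The claim applies because $s$ annihilates decomposables.
* A mixed monomial contributes only if every coordinate receives exactly one factor of positive degree. The only such monomial is $v_1\cdots v_p$, with coefficient $(p-1)!$.

So the value is $j((p-1)!)\neq0$. On the other hand, $v^p=0$ gives $\mathfrak Pv=j_*u$ for some $u$, so the value is $j\langle u,s^p\rangle$. Hence $s^p\ne0$. ∎

**Proposition 3.** *Let $Y$ be a simply connected loop space of finite type with $H^{\mathrm{odd}}Y=0$. Then the EMSS for $Z=\Omega Y$ has $E_2=E_\infty$.*

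*Proof.* By Borel's theorem, $H^*Y$ is a tensor product of algebras $\mathbb F[x]$ and $\mathbb F[x]/(x^{p^e})$. So $E_2$ is a tensor product of exterior algebras on odd classes $[x]$ and divided power algebras on classes $t\in T_2$, where
$$|t|=p^e|x|-2\equiv-2\pmod{2p}.$$
Its algebra generators are the $[x]$ and the $\gamma_{p^j}(t)$ for $j\ge0$. Its even primitives lie in the span of the classes $t$.

Suppose a differential is non-zero, and let $n$ be the least degree of a source. In degree $n$, decomposables and the classes $[x]$ and $t$ are permanent cycles. So $n=|\gamma_{p^j}(t)|$ for some $t$ and $j\geq1$, and we can write $n=2lp$. We have $E_\infty=E_2$ below degree $n$, and $E_\infty\subsetneq E_2$ in degree $n$. Passing to leading terms gives two facts.

(i) $H^*Z$ has no non-zero primitive in a degree $\le n$ divisible by $2p$.

(ii) In odd degrees $<n$, $H^*Z$ is spanned by decomposables and suspensions.

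Evenness of $H^*Y$ gives $\beta\sigma y=0$. For $p=2$ it also gives $(\sigma y)^2=\sigma Sq^{|y|-1}y=0$.

We show by induction on degree that $v^p=0$ whenever $0<|v|\le2l$. If $|v|$ is odd, this is automatic for odd $p$. For $p=2$ it follows from (ii) and the inductive hypothesis. If $|v|$ is even, the inductive hypothesis makes $v^p$ primitive, so it vanishes by (i).

Let $s\in H_{2l}Z$ be a non-zero primitive. Then $\beta s$ is primitive and annihilates suspensions, so $\beta s=0$ by (ii). Lemma 2 gives $s^p\neq0$. Since $H_*Z$ is commutative, $s\mapsto s^p$ is a linear injection from the primitives of degree $2l$ to those of degree $n$. Let $q_d$ be the dimension of the indecomposables of $H^*Z$ in degree $d$. By duality,
$$q_n\ge q_{2l}.$$

Let $e_d$ be the corresponding number for $E_2$. The Poincaré series of $E_2$ is $\prod_d w_d(z)^{e_d}$. By Borel's theorem and the vanishing of $p$-th powers above, the series of $H^*Z$ is $\prod_dw_d(z)^{q_d}$ through degree $n$. Comparing them gives $q_d=e_d$ for $d<n$, and $q_n<e_n$.

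No class $t$ has degree $n$, so $\gamma_{p^j}(t)\mapsto\gamma_{p^{j+1}}(t)$ shows that $e_{2l}=e_n$. Therefore $q_n\ge q_{2l}=e_{2l}=e_n$, a contradiction. ∎

## 5. Sufficiency in Theorem C, and Theorem D

From now on $A=H^*X$ is evenly graded. Put $Y=\Omega\Sigma X$. By Bott–Samelson, $Y$ satisfies the hypotheses of Proposition 3. Comparing $X$ with $Y$ is F. Cohen's device for spheres at $p=2$ [KS, Lemma 4.6].

**Lemma 4.** *Let $A'$ have the form in Theorem C(2). Let $A'\to A$ be an algebra map that is bijective in degrees $\le N$ and injective in degree $N+1$. Then, in degrees $\le N-1$:*

* *no differential of the EMSS for $\Omega X$ has a non-zero value;*
* *the maps $H^*\Omega Y\to H^*\Omega X$ and $H^*LX\to H^*\Omega X$ are onto.*

*In the first statement, the degree is that of the source.*

*Proof.* The map of bar complexes is bijective in degrees $\le N-1$ and injective in degree $N$. So $T(A')\to T(A)$ is onto in degrees $\le N-1$.

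Write $g_j=\sum_ab_{ja}x_a$. Tate's minimal resolution of $\mathbb F$ over $A'$ [Ta] has exterior variables $S_a$ and divided power variables $U_j$, with
$$dS_a=x_a,\qquad dU_j=g_j^{p-1}\sum_ab_{ja}S_a .$$
The resolution over $\mathbb F[u]/(u^p)$ has variables $S,U$ with $dS=u$ and $dU=u^{p-1}S$. It maps to the former by $u\mapsto g_j$, $S\mapsto\sum_a b_{ja}S_a$ and $\gamma_i(U)\mapsto\gamma_i(U_j)$. Hence $T(A')$ is generated as an algebra by $T_1(A')$ and the images of these copies of $T(\mathbb F[u]/(u^p))$.

The retraction $\Sigma Y\to\Sigma X$ gives a linear section of $H^*Y\to A$ that commutes with Steenrod operations, and hence with $p$-th powers. So each map $\mathbb F[u]/(u^p)\to A$ lifts to $H^*Y$. Also $T_1(H^*Y)\to T_1(A)$ is onto. Consequently $T(H^*Y)\to T(A)$ is onto in degrees $\le N-1$.

By Proposition 3, all these classes are permanent cycles. The map on $E_\infty$ is then onto in this range, and so is $H^*\Omega Y\to H^*\Omega X$. Finally, $LY\to Y$ is fibre homotopy trivial because $Y$ is a loop space. Every class pulled back from $\Omega Y$ therefore extends over $LX$. ∎

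Taking $A'=A$ proves (2)⇒(3). The last two sentences of the proof give (3)⇒(1).

**Lemma 5.** *A homogeneous ideal in a polynomial ring over $\mathbb F_p$ that is stable under all partial derivatives is generated by $p$-th powers of homogeneous elements.*

*Proof.* Write a homogeneous element of the ideal as $\sum_\nu g_\nu^px^\nu$, with all exponents $\nu_a<p$. For $\nu$ maximal, applying $\partial^\nu$ gives $\nu!\,g_\nu^p$, so $g_\nu^p$ lies in the ideal. Subtract that term and repeat. ∎

**Proof of Theorem D.** Apply Lemma 4 with $A'=\mathbb F[x_1,x_2,\dots]/J$ and $N=m-2$. All fibre classes of degree $<m-2$ extend over $LX$, which proves the first assertion. Moreover, the $\sigma x_a$ with $|x_a|\le m-2$ are linearly independent, because no Eilenberg–Moore differential hits them.

Suppose all $\partial\rho/\partial x_a$ vanished in $A$. They would then lie in $J$, so $J+(\rho)$ would be stable under derivatives. By Lemma 5, $\rho$ would be a $p$-th power modulo $J$, contrary to hypothesis.

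Hence the sum in the theorem is a non-zero permanent cycle in $E_2^{r,m-r-1}$. It is the leading term of
$$\sum_a\frac{\partial\rho}{\partial x_a}\,Dx_a=D\rho=0\in H^*LX,$$
so it must be hit by a differential. By the first assertion, the only differential that can hit this bidegree is $d_r$ from $E_r^{0,m-2}$. ∎

## 6. Necessity in Theorem C

Lemmas 1 and 5 will show that the relations are $p$-th powers. To show that they form a regular sequence, we deform them independently to first order. This is in the spirit of Vasconcelos's theorem on free conormal modules [Va].

Let $\epsilon:A\to\mathbb F$ be the augmentation. Recall that $HH^2(A,\mathbb F)$ is the dual of $T_2(A)$.

**Lemma 6.** *Suppose $LX$ collapses. Let $m>0$ be even, and suppose no non-zero differential of the EMSS for $\Omega X$ lands in degree $m$. Then every linear form $\lambda$ on the degree $m$ part of $T_2(A)$ is represented by $\epsilon f$, for some homogeneous Hochschild 2-cocycle $f:A\otimes A\to A$.*

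*Proof.* Put $C=C^*X$ and $S=C^*(X\times X)$. The diagonal induces an algebra map $S\to C$. The minimal free resolution of $A$ over $A\otimes A$ has generating spaces $V_s=T_s(A)$. By [GM, §2], it is the $E_1$-term of a semifree resolution
$$\mathcal R=S\otimes V\xrightarrow{\ \simeq\ }C^*(X^{[0,1]}),\qquad dV_s\subset S\otimes V_{<s}.$$
Put $\mathcal M=C\otimes_S\mathcal R$. By the Eilenberg–Moore theorem, $\mathcal M\to\mathbb F\otimes_C\mathcal M=V$ models the restriction $C^*LX\to C^*\Omega X$, and the filtered complex $V$ gives the EMSS.

By minimality, the differential of $V$ lowers filtration by at least 2, so $V_2$ consists of cycles. By hypothesis, $V$ has no non-zero boundaries in degree $m$. Thus $\lambda$ extends to a chain map $V\to\mathbb F$.

By collapse and Leray–Hirsch, $\mathcal M$ is quasi-isomorphic to a direct sum of shifts of $C$. Both are semifree, so they are homotopy equivalent. Therefore
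$$H\operatorname{Hom}_C(\mathcal M,C)\to H\operatorname{Hom}_C(\mathcal M,\mathbb F)$$
is onto. We obtain an $S$-linear chain map $\Lambda:\mathcal R\to C$ of degree $-m$ whose augmentation equals $\lambda$ on $V_2$.

For degree reasons $\Lambda(V_0)=0$. Then $\Lambda(V_1)$ consists of cocycles of odd degree, and these are coboundaries because $A$ is even. After changing $\Lambda$ by an $S$-linear homotopy supported on $V_1$, we may assume $\Lambda(V_1)=0$. This does not change its augmentation on $V_2$, since $V_2$ consists of cycles of $V$.

Now $\Lambda(V_2)$ consists of cocycles. Their classes define a map $(A\otimes A)\otimes V_2\to A$. It is a cocycle on the minimal resolution, because $\Lambda(dv)=\delta\Lambda(v)$ for $v\in V_3$. Its class in $HH^2(A,A)$ lifts $\lambda$. ∎

We use the following case of the Evans–Griffith order ideal theorem [BH, §9.5].

> Let $G_\bullet$ be the minimal free resolution of a finitely generated module over a regular local ring $(Q,\mathfrak n)$ containing a field. If $j\geq1$ and $y\in G_j\setminus\mathfrak nG_j$, then the coordinates of $dy$ generate an ideal of height at least $j$.

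By localization, it also applies to graded modules over a polynomial ring.

**Lemma 7.** *Let $Q$ be a polynomial ring over $\mathbb F$ on finitely many variables of positive degree. Let $Q\to A$ be a graded algebra map killing homogeneous elements $\rho_1,\dots,\rho_j$ of positive degree. Suppose that for each $i$ there are an exact sequence of $Q$-modules*
$$0\to A\xrightarrow{\iota}M_i\to A\to0$$
*and a lift $e_i$ of $1$ with $\rho_le_i=\delta_{il}\,\iota(1)$ for all $l$. Then $\rho_1,\dots,\rho_j$ is a regular sequence.*

*Proof.* We may assume $j\ge1$. Let $\mathcal K=Q\otimes\Lambda(y_1,\dots,y_j)$, with $dy_l=\rho_l$, be the Koszul complex. Let $\pi:\mathcal K\to A$ be the natural map.

In the derived category of $Q$, the $i$-th extension is a morphism $\varphi_i:A\to A[1]$. The composite $\varphi_i\pi$ is the connecting homomorphism applied to $\pi$, so it is represented by $y_l\mapsto\pm\delta_{il}$. That is, $\varphi_i\pi=\pm\pi\,\partial/\partial y_i$. Hence
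$$\varphi_1\cdots\varphi_j\,\pi=\pm\,\pi\,\frac{\partial}{\partial y_1}\cdots\frac{\partial}{\partial y_j}.$$

Apply $\mathbb F\otimes^L_Q-$. The right side sends $y_1\cdots y_j$ to $\pm1\ne0$ in $\mathbb F\otimes_QA$. So $\pi_*(y_1\cdots y_j)\neq0$ in $\operatorname{Tor}_j^Q(\mathbb F,A)$. This class has internal degree $c=\sum|\rho_l|$. It therefore stays non-zero when $A$ is replaced by the finite-dimensional module $A/A^{>c}$.

Lift $\pi$ to a chain map from $\mathcal K$ to the minimal resolution $G_\bullet$ of that module. The image $y$ of $y_1\cdots y_j$ is a minimal generator of $G_j$, and $dy\in(\rho_1,\dots,\rho_j)G_{j-1}$. By Evans–Griffith, $(\rho_1,\dots,\rho_j)$ has height $j$. Since $Q$ is Cohen–Macaulay, the sequence is regular. ∎

**Proof of (1)⇒(2).** Write $A=P/I$, where $P=\mathbb F[x_1,x_2,\dots]$ has its variables ordered by degree, $\mathfrak m$ is its augmentation ideal, and $I\subset\mathfrak m^2$. We prove by induction on $N$:

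$(*_N)$ No non-zero differential of the EMSS for $\Omega X$ lands in degree $<N$.

This is clear for $N=1$. Assume $(*_N)$. Let $x_1,\dots,x_n$ be the generators of degree $\le N$, and put $Q=\mathbb F[x_1,\dots,x_n]$.

*Step 1: the relations are $p$-th powers.* By $(*_N)$, the classes $\sigma x_1,\dots,\sigma x_n$ are independent. Lemma 1 gives derivations $\partial_a$ of $A$ with $\partial_ax_b=\delta_{ab}$ for $a,b\le n$. Thus $I\cap Q$ is stable under partial derivatives, and by Lemma 5 it is generated by $p$-th powers.

Every element of $I$ of degree $\le N+1$ lies in $Q$. So we can choose $p$-th powers $\rho_1,\dots,\rho_j\in Q$ that form a basis of $I/\mathfrak mI$ in degrees $\le N+1$.

*Step 2: deforming the relations.* Write $\rho_l=\sum_au_{la}x_a$ with $u_{la}\in\mathbb F[x_1,\dots,x_a]$. Put
$$t_l=\sum_a[u_{la}|x_a]\in T_2(A).$$
These classes have degrees $|\rho_l|-2<N$. They are independent, because multiplying lifts to $P$ defines a map $T_2(A)\to I/\mathfrak mI$ that sends $t_l$ to $\rho_l$. Lemma 6 gives homogeneous normalized cocycles $f_i$ with $\epsilon f_i(t_l)=\delta_{il}$.

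A normalized cocycle $f$ defines an associative square-zero extension $A_f=A\oplus A\varepsilon$, with product $a*b=ab+f(a,b)\varepsilon$. Evaluate $\rho_l$ in $A_f$, writing each monomial with non-decreasing indices. The result has the form $c_l(f)\varepsilon$.

The element $c_l(f)\in A$ depends $A$-linearly on $f$. It is an $A$-linear combination of values $f(u,x_c)$, where $u$ is a monomial in $x_1,\dots,x_c$. Modulo positive-degree elements only the last multiplication in each monomial contributes, so
$$\epsilon\,c_l(f)=\epsilon f(t_l).$$

The homogeneous matrix $(c_l(f_i))$ is therefore unitriangular when the $\rho_l$ are ordered by degree. Replacing the $f_i$ by $A$-linear combinations, we may assume $c_l(f_i)=\delta_{il}$.

*Step 3: making the generators commute.* Replace each $f=f_i$ by
$$f'(u,v)=f(u,v)-\sum_{a<b\le n}\big(f(x_b,x_a)-f(x_a,x_b)\big)\,\partial_bu\;\partial_av .$$
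This is again a cocycle, since a cup product of two derivations is one. It satisfies $f'(x_a,x_b)=f'(x_b,x_a)$ for $a,b\le n$.

The correction vanishes on $(u,x_c)$ when $c\leq n$ and $u$ involves only $x_1,\dots,x_c$. Indeed, $\partial_ax_c\neq0$ forces $a=c$, and then $\partial_bu=0$ because $b>c$. So $c_l(f')=c_l(f)$.

Now $x_1,\dots,x_n$ commute in $A_{f_i'}$. This makes $A_{f_i'}$ an extension of $Q$-modules in which $\rho_l\cdot1=\delta_{il}\varepsilon$. By Lemma 7, $\rho_1,\dots,\rho_j$ is a regular sequence.

*Step 4: closing the induction.* The map $Q/(\rho_1,\dots,\rho_j)\to A$ is bijective in degrees $\le N$ and injective in degree $N+1$. By Lemma 4, no non-zero differential leaves a degree $\le N-1$. This is $(*_{N+1})$.

So Steps 1–3 hold for all $N$. Choose, degree by degree, $p$-th powers that form a basis of $I/\mathfrak mI$. Those of degree $\le N+1$ minimally generate the ideal $(\rho_1,\dots,\rho_j)$ above, so they too form a regular sequence. This proves (2) and completes the proof of Theorem C. ∎

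## 7. Examples

**The exponent in Theorem B is sharp.** For $X=(\mathbb{CP}^{p-1})^n$, Theorem C shows that $LX$ collapses. The $n$ generators have independent suspensions, and $\chi(X)=p^n$.

**Regularity is needed in Theorem C.** The complex
$$(\mathbb{CP}^{2p-1}\times\mathbb{CP}^{p-1})\cup(\mathbb{CP}^{p-1}\times\mathbb{CP}^{2p-1})$$
has cohomology $\mathbb F[x,y]/(x^{2p},x^py^p,y^{2p})$. Its Jacobian matrix is zero, and its Poincaré polynomial is divisible by $w_2(z)^2$. Nevertheless its free loop fibration does not collapse, since the ring is not a complete intersection.

**Non-monomial relations.** Suppose $X$ satisfies condition (2), and let $V$ be a complex vector bundle of rank $r\geq1$ over $X$. The projective bundle of $V^{\oplus p}$ has cohomology
$$H^*X[u]\Big/\Big(\Big(\sum_ic_i(V)u^{r-i}\Big)^p\Big).$$
This again satisfies (2), so its free loop fibration collapses.

## References

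* [BBS] S. Basu, A. Bhowmick, S. Samanta, *On the generalized brace product*, arXiv:2401.16206.
* [BS] P. Beben, N. Seeliger, *The free loop space homology of $(n-1)$-connected $2n$-manifolds*, arXiv:1207.2344.
* [BG] B. Briggs, V. Gélinas, *The $A_\infty$-centre of the Yoneda algebra and the characteristic action of Hochschild cohomology on the derived category*, arXiv:1702.00721.
* [Br] W. Browder, *Torsion in H-spaces*, Ann. of Math. 74 (1961).
* [Bn] E. H. Brown, *Twisted tensor products, I*, Ann. of Math. 69 (1959).
* [BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge Univ. Press.
* [FH] E. Fadell, W. Hurewicz, *On the structure of higher differential operators in spectral sequences*, Ann. of Math. 68 (1958).
* [Go] D. Gottlieb, *Evaluation subgroups of homotopy groups*, Amer. J. Math. 91 (1969).
* [GM] V. Gugenheim, J. P. May, *On the theory and applications of differential torsion products*, Mem. AMS 142 (1974).
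* [Ka] T. Kadeishvili, *On the differentials of the spectral sequence of a fibre bundle*, arXiv:math/0609747.
* [KS] S. Kallel, D. Sjerve, *On the topology of fibrations with section and free loop spaces*, arXiv:math/0011180.
* [K1] K. Kuribayashi, *On the mod $p$ cohomology of the spaces of free loops on the Grassmann and Stiefel manifolds*, J. Math. Soc. Japan 43 (1991).
* [K2] K. Kuribayashi, *Module derivations and non triviality of an evaluation fibration*, Homology Homotopy Appl. 4 (2002).
* [Mc] J. McCleary, *A User's Guide to Spectral Sequences*, 2nd ed., Cambridge Univ. Press.
* [Me] L. Menichi, *String topology, Euler class and TNCZ free loop fibrations*, arXiv:1308.6684.
* [Sm] L. Smith, *The Eilenberg–Moore spectral sequence and the mod 2 cohomology of certain free loop spaces*, Illinois J. Math. 28 (1984).
* [Ta] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957).
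* [Th] E. Thomas, *The generalized Pontrjagin cohomology operations and rings with divided powers*, Mem. AMS 27 (1957).
* [Va] W. Vasconcelos, *Ideals generated by R-sequences*, J. Algebra 6 (1967).
* [Vi] M. Vigué-Poirrier, *Dans le fibré de l'espace des lacets libres, la fibre n'est pas, en général, totalement non cohomologue à zéro*, Math. Z. 181 (1982).
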